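\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CN}{\mathbb{C}[\mathbf{N}]}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Jex}{J_{\mathrm{ex}}}
\newcommand{\Jfr}{J_{\mathrm{fr}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ord}{ord}

\title[Dominance regions and cluster monomials]{Dominance regions and cluster monomials in Hernandez--Leclerc categories}
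\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simple module in a Hernandez--Leclerc category is a cluster monomial if and only if the dominance region of its degree is a single point. The main step holds for every skew-symmetric cluster algebra of full rank with a reddening sequence: a tropical point lies in the $g$-vector fan exactly when the dominance orders of finitely many seeds isolate it. It follows that, in simply-laced type, every Mirkovi\'c--Vilonen polytope has a dilate containing the polytope of a cluster monomial of the same weight, and every non-zero tensor product multiplicity space has a dilate containing a cluster monomial. In particular, every Littlewood--Richardson coefficient equal to $1$ is carried by a cluster monomial. This gives new cases of Hernandez and Leclerc's conjecture that real simple modules are cluster monomials.
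\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a simple Lie algebra of simply-laced type and $\mathbf N$ a maximal unipotent subgroup of the corresponding group. The algebra $\CN$ has several distinguished bases, among them Lusztig's dual canonical basis \cite{Lus90} and the Mirkovi\'c--Vilonen (MV) basis \cite{BKK21}. Fomin and Zelevinsky introduced cluster algebras largely in order to understand how the elements of the dual canonical basis multiply. Leclerc \cite{Lec03} then found elements of this basis whose square is not in the basis, so that cluster monomials cannot exhaust it.

Hernandez and Leclerc \cite{HL10,HL15} carried this problem over to the quantum affine algebra $U_q(\widehat{\mathfrak g})$. The Grothendieck rings of their categories $\cC_\ell$ and $\cC_Q$ are cluster algebras, and the simple objects of $\cC_Q$ realize the dual canonical basis of $\CN$. They conjectured that cluster monomials are exactly the classes of \emph{real} simple modules, that is, of those whose tensor square is simple. One inclusion is a theorem \cite{Qin17,KKKO18,KKOP24}, which also covers the categories $\cC_w$ of modules over symmetric quiver Hecke algebras. For the other inclusion, the most recent progress we know of is Sakamoto's treatment of acyclic cluster algebras \cite{Sak26}. The difficulty is that cluster monomials are defined by mutation sequences, and a module does not come with such a sequence.

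The question also arises on the side of the geometric Satake correspondence. Casbi and Li \cite{CL23,CL24} showed that the map $\overline D$ of Baumann, Kamnitzer and Knutson, which gives the equivariant multiplicities of MV cycles, can be read from truncated $q$-characters. Their computations start from Kirillov--Reshetikhin modules and proceed by exchange relations. One would like to recognize, from its MV polytope for instance, a basis element that can be reached in this way.

This paper gives a criterion that does not require a mutation sequence. A simple module has a degree in each seed $t$, and these degrees together form a tropical point $g$. Each seed defines a dominance order $\preceq_t$ on tropical points \cite{Qin17}. Following Rupel and Stella \cite{RS23}, we call
\[
\cP(g):=\{g' \mid g'\preceq_t g \text{ for every seed } t\}
\]
the \emph{dominance region} of $g$. Qin \cite{Qin24} showed that these regions govern the differences between good bases of a cluster algebra, and that a cluster monomial dominates nothing but itself. The regions have been determined in rank two \cite{RS23} and in affine type \cite{RRS25}. Our main result is a converse to Qin's statement, with no restriction on the mutation type.

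\begin{theorem}\label{thm:main}
Let $\cC$ be one of the categories $\cC_\ell$, $\cC_Q$, $\cC_w$, and let $L$ be a simple module in $\cC$ of degree $g$. Then $[L]$ is a cluster monomial if and only if $\cP(g)=\{g\}$.
\end{theorem}

It is deduced from the following statement about cluster algebras alone. We write $\Delta$ for the union of the cones of the $g$-vector fan.

\begin{theorem}\label{thm:trop}
Consider a skew-symmetric cluster algebra of full rank admitting a reddening sequence, and let $g$ be a tropical point with real coordinates.
\begin{enumerate}
\item[(a)] The point $g$ lies in $\Delta$ if and only if there are finitely many seeds $t_1,\dots,t_r$ such that $g$ is the only point $g'$ with $g'\preceq_{t_i}g$ for all $i$.
\item[(b)] For any seeds $t_1,\dots,t_r$ there is a point $g'\in\Delta$ with $g'\preceq_{t_i}g$ for all $i$. If $g$ is rational, then $g'$ can be taken rational.
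\end{enumerate}
\end{theorem}

For the seeds of $\CN$ attached to reduced words, dominance implies inclusion of MV polytopes. Let $\mathbf B$ be the dual canonical basis, and let $\Pol(b)$ be the MV polytope of $b\in\mathbf B$. The multiplicity $c_{\lambda\mu}^{\nu}$ of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$ is the cardinality of a subset $\mathbf B_{\lambda\mu}^{\nu}\subset\mathbf B$, recalled in Section~\ref{sec:CN}.

\begin{theorem}\label{thm:MV}
Let $b\in\mathbf B$ have weight $\beta$, and let $\lambda,\mu,\nu$ be dominant weights.
\begin{enumerate}
\item[(a)] For some $N\ge1$ there is a cluster monomial $b'$ of weight $N\beta$ with $\Pol(b')\subset N\Pol(b)$. If no dilate $N\Pol(b)$ contains another MV polytope of weight $N\beta$, then $b$ is a cluster monomial.
\item[(b)] If $c_{\lambda\mu}^{\nu}\neq0$, then $\mathbf B_{N\lambda,N\mu}^{N\nu}$ contains a cluster monomial for some $N\ge1$.
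\item[(c)] If $c_{N\lambda,N\mu}^{N\nu}=1$ for all $N\geq 1$, then the element of $\mathbf B_{\lambda\mu}^{\nu}$ is a cluster monomial. In type $A$ it suffices that $c_{\lambda\mu}^\nu=1$.
\end{enumerate}
\end{theorem}

We do not prove the conjecture of Hernandez and Leclerc in full. Theorem~\ref{thm:main} shows that it is equivalent to the assertion that the degree of a real module has a one-point dominance region. Theorem~\ref{thm:MV} establishes it, in all simply-laced types, for the real modules of $\cC_Q$ described in (a) and (c).

The proof of Theorem~\ref{thm:trop} is an argument in convex optimization. Each cluster variable defines a function on the tropical space that is convex in the coordinates of every seed; this is Cao's tropical invariant \cite{Cao23}. The points at which finitely many of these functions cannot be lowered simultaneously form a finite fan. By induction on the number of mutable vertices, membership in $\Delta$ propagates through this fan as long as the frozen directions are avoided. A retraction onto the fan then provides paths that avoid them. The strategy was suggested by the proof of the Sarkisov program by Hacon and McKernan \cite{HM13}. Selecting a basis element by linear optimization goes back to the largest lifts of Knutson and Tao \cite{KT99}.

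Section~\ref{sec:trop} sets up the tropical combinatorics, and Section~\ref{sec:HL} collects what we use about the categories and about $\CN$. The fan of isolated points is studied in Section~\ref{sec:iso}. Section~\ref{sec:proof} contains two examples and the proofs of the three theorems.

\section{Tropical combinatorics}\label{sec:trop}

\subsection{Brief recollection on cluster algebras}

Let $J=\Jex\sqcup\Jfr$ be a finite set of mutable and frozen indices. A seed $t$ consists of variables $x_{j;t}$, $j\in J$, and a $J\times\Jex$ integer matrix $\tB_t=(b^t_{ik})$ whose $\Jex\times\Jex$ part $B_t$ is skew-symmetric. Seeds are indexed by the vertices of the $|\Jex|$-regular tree. We put $\hat y_{k;t}:=\prod_i x_{i;t}^{b^t_{ik}}$. We assume throughout that
\begin{equation}\label{eq:H}
\text{$\tB_t$ has rank $|\Jex|$, and the quiver of $B_t$ has a reddening sequence.}
\end{equation}
This condition does not depend on $t$. It is preserved when $\tB_t$ is replaced by $-\tB_t$ and when mutable indices are frozen \cite{BDP14,Mul16}.

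Given a seed $t$ and $K\subset\Jex$, a \emph{$K$-seed} is a seed obtained from $t$ by mutations at indices in $K$. The $K$-seeds form the \emph{$K$-pattern} at $t$, in which the indices outside $K$ are frozen.

For $k\in\Jex$ and $\epsilon=\pm$, let $E^\epsilon_{k;t}$ be the linear involution of $\RR^J$ that fixes $e_j$ for $j\ne k$ and sends $e_k$ to $-e_k+\sum_i[\epsilon b^t_{ik}]_+e_i$, where $[a]_+:=\max(a,0)$. A \emph{tropical point} is a family $g=(g_t)$ of vectors $g_t=(g_{j;t})\in\RR^J$ such that $g_{\mu_kt}=E^\epsilon_{k;t}\,g_t$ whenever $\epsilon g_{k;t}\ge0$. Equivalently,
\begin{equation}\label{eq:mut}
g_{\mu_kt}=E^-_{k;t}\,g_t+[g_{k;t}]_+\,\tB_te_k .
\end{equation}
Let $\MM$ be the set of tropical points. Each seed gives a bijection $\MM\to\RR^J$, $g\mapsto g_t$, which we call the \emph{chart} $t$. We set
\[
C^\pm_t:=\{g\mid \pm g_{k;t}\ge0\text{ for all }k\in\Jex\},\qquad
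\Delta:=\bigcup_tC_t^+,\qquad O:=C_t^+\cap C_t^- .
\]
The set $O$ does not depend on $t$. The chart $t$ identifies $\MM$ with the tropical space of any $K$-pattern at $t$, compatibly with the charts of all $K$-seeds.

An element $z$ is \emph{pointed of degree $u\in\MM$} if for every seed $t$ we have $z=\mathbf x_t^{u_t}F_t(\hat y_t)$, where $F_t$ is a polynomial with constant term $1$. A \emph{localized} cluster monomial is the product of a cluster monomial and a Laurent monomial in the frozen variables. We use the following known results.

\begin{enumerate}
\item[(C1)] Cluster variables are Laurent polynomials with non-negative coefficients in every seed \cite{LS15}.
\item[(C2)] Localized cluster monomials are pointed \cite{FZ07,DWZ10}. Hence all changes of charts are linear on $C_t^+$, and the integral points of $\Delta$ are the degrees of the localized cluster monomials.
\item[(C3)] For every seed $t$ there is a seed $t'$ whose mutable variables have, in the chart $t$, the degrees $-e_k$, $k\in\Jex$, modulo $\ZZ^{\Jfr}$. This expresses the reddening hypothesis in terms of $g$-vectors \cite{BDP14,NZ12}.
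\item[(C4)] Let $u$ be the degree of a cluster variable, $t$ a seed and $K\subset\Jex$. There is a $K$-seed $s$ with $u_{k;s}\ge0$ for all $k\in K$. This is the enough $g$-pairs property of Cao and Li \cite{CaoLi20}.
\end{enumerate}

\subsection{The dominance order}

For $g,g'\in\MM$ we write $g'\preceq_tg$ if $g'_t=g_t+\tB_tn$ for some $n\in\RR_{\ge0}^{\Jex}$. We now express this order through convex functions.

The maps $E^\pm_{k;t}$ send $\im\tB_t$ onto $\im\tB_{\mu_kt}$ \cite[\S3]{BZ05}. By \eqref{eq:mut} they induce the same isomorphism between the quotients of $\RR^J$ by these subspaces. The class $\wt(g)$ of $g_t$ in $\RR^J/\im\tB_t$ is therefore independent of $t$, and $\wt$ is linear in every chart.

Since $\tB_t$ has full rank and $B_t$ is skew-symmetric, we can choose, for one seed $t$, a rational skew-symmetric form $\omega_t$ on $\RR^J$ such that
\begin{equation}\label{eq:compat}
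\omega_t(\tB_te_k,v)=v_k\qquad(k\in\Jex,\ v\in\RR^J).
\end{equation}
Define $\omega_{\mu_kt}(v,v'):=\omega_t(E^\epsilon_{k;t}v,E^\epsilon_{k;t}v')$. This does not depend on $\epsilon$, and \eqref{eq:compat} holds in every seed \cite[\S3]{BZ05}. The next lemma is a case of \cite{Cao23}; we include the short proof.

\begin{lemma}\label{lem:h}
To each localized cluster monomial $z$ one can attach a function $h_z:\MM\to\RR$ such that, for every seed $t$, if $z=\mathbf x_t^{u_t}F_t(\hat y_t)$ then
\begin{equation}\label{eq:h}
h_z(g)=\omega_t(u_t,g_t)+\max_{n\in\Supp F_t}\ \sum_{k\in\Jex} n_kg_{k;t}.
\end{equation}
In particular $h_{x_{j;t}}(g)=\omega_t(e_j,g_t)$. In every chart $h_z$ is a maximum of finitely many linear forms, and $h_z(g)=\omega_t(u_t,g_t)$ for $g\in C_t^-$.
\end{lemma}

\begin{proof}
Fix $g$ and put $a_{j;t}:=\omega_t(e_j,g_t)$. Choose $\epsilon$ with $\epsilon g_{k;t}\geq0$. Then $a_{j;\mu_kt}=a_{j;t}$ for $j\ne k$, and $a_{k;\mu_kt}+a_{k;t}=\sum_i[\epsilon b^t_{ik}]_+a_{i;t}$. By \eqref{eq:compat} we have $\sum_ib^t_{ik}a_{i;t}=g_{k;t}$, so the last sum is the larger of the two sums obtained for $\epsilon=\pm$. Thus the $a_{j;t}$ satisfy the exchange relations in the semifield $(\RR,\max,+)$. They define one homomorphism from the semifield of subtraction-free expressions to $(\RR,\max,+)$, independent of $t$. Let $h_z(g)$ be the image of $z$. Formula \eqref{eq:h} follows from (C1), (C2) and \eqref{eq:compat}.
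\end{proof}

If $g'_t=g_t+\tB_tn$, then \eqref{eq:compat} gives
\begin{equation}\label{eq:n}
h_{x_{j;t}}(g')=h_{x_{j;t}}(g)-n_j\qquad(j\in J),
\end{equation}
where $n_j:=0$ for $j\in\Jfr$. For a finite set $S$ of mutable cluster variables, define
\[
D_S(g):=\{g'\in\MM\mid \wt(g')=\wt(g),\ h_x(g')\le h_x(g)\text{ for all }x\in S\}.
\]
This set is a convex polyhedron in every chart. By \eqref{eq:n}, if $S$ consists of the mutable variables of $t_1,\dots,t_r$, then $D_S(g)$ is the set of $g'$ with $g'\preceq_{t_i}g$ for all $i$. We say that $g$ is \emph{$S$-isolated} if $D_S(g)=\{g\}$, and \emph{isolated} if this holds for some finite $S$. An $S$-isolated point remains so when $S$ is enlarged.

\subsection{Opposite seeds}

Part (b) of the following lemma is Qin's argument \cite{Qin24}.

\begin{lemma}\label{lem:opp}
Let $t$ be a seed and let $t'$ be as in {\rm(C3)}.
\begin{enumerate}
\item[(a)] We have $C_t^-=C_{t'}^+$, and $C_t^+=C^-_{t''}$ for some seed $t''$. Hence $\Delta=\bigcup_tC_t^-$.
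\item[(b)] Suppose that $S$ contains the mutable variables of $t$ and $t'$. Then $D_S(g)$ is compact, and it stays bounded when $g$ stays bounded. Every point of $C_t^-$ is $S$-isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first equality follows from (C2) and (C3). The map $g\mapsto-g$ identifies the tropical spaces of $\tB_t$ and $-\tB_t$, and exchanges the cones $C^+$ and $C^-$. So the second equality is the first one for $-\tB_t$.

(b) Let $x'_k$ be the variable of $t'$ whose degree in the chart $t$ is $-e_k+p_k$, with $p_k\in\ZZ^{\Jfr}$. By \eqref{eq:n}, $\ell_k(g):=\omega_t(p_k,g_t)$ depends only on $\wt(g)$. By \eqref{eq:h},
\[
h_{x_{k;t}}(g)+h_{x'_k}(g)-\ell_k(g)\ge0
\]
for all $g$, with equality on $C_t^-$. Let $g'\in D_S(g)$ and write $g'_t=g_t+\tB_tn$. Applying the inequality to $g'$ and using \eqref{eq:n}, we get
\[
0\le n_k\le h_{x_{k;t}}(g)+h_{x'_k}(g)-\ell_k(g).
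\]
All the assertions follow.
\end{proof}

\section{Reminders on HL categories and the dual canonical basis}\label{sec:HL}

\subsection{The categories}

Let $\cC$ be one of the categories $\cC_\ell$ \cite{HL10}, $\cC_Q$ \cite{HL15}, or $\cC_w$ \cite{KKKO18}. In the last case $w$ belongs to the Weyl group of any symmetric Kac--Moody algebra, and we forget the grading. The Grothendieck ring $K_0(\cC)$ is a cluster algebra, with frozen variables not inverted, that satisfies \eqref{eq:H}; see \cite{GLS11,HL16,Qin17}. We need two further results.

\begin{enumerate}
\item[(M1)] The products of classes of simple modules with Laurent monomials in the frozen variables form a basis $\{b_g\}$ of the localization of $K_0(\cC)$ at the frozen variables. This basis is indexed by the integral points $g\in\MM$, the element $b_g$ is pointed of degree $g$, and every localized cluster monomial belongs to the basis \cite{Qin17,KKKO18,KK19,Qin20}.
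\item[(M2)] The degrees of $R$-matrices define integers $\dd(L,M)\ge0$ for simple modules $L$ and $M$, with the following properties when $L$ is real \cite{KKKO18,KKOP20}. The module $L\otimes M$ is simple if and only if $\dd(L,M)=0$. Every composition factor $T$ of $M\otimes M'$ satisfies $\dd(L,T)\le\dd(L,M)+\dd(L,M')$, with equality if $M\otimes M'$ is simple. If $\dd(L,M)>0$, then every composition factor $T$ of $L\otimes M$ satisfies $\dd(L,T)<\dd(L,M)$.
\end{enumerate}

By (M1) and (M2), $\dd(L,M)$ does not change when $M$ is multiplied by a frozen variable. So $\dd(L,b_g)$ is defined for every integral $g$.

We record two consequences of pointedness. First, in the expansion of $b_ub_v$ the element of degree $u_t+v_t$ (in the chart $t$) has coefficient $1$, and every degree that occurs is $\preceq_t u_t+v_t$. To see this, note that a $\preceq_t$-maximal degree among those that occur is an exponent of the Laurent polynomial $b_ub_v$. Second, a simple module whose degree lies in $\Delta$ is a cluster monomial. Indeed its class is a localized cluster monomial, and elements of $K_0(\cC)$ are polynomial in the frozen variables in every seed \cite{FZ07}.

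\subsection{Lusztig data and MV polytopes}\label{sec:CN}

The isomorphism $\mathbb C\otimes K_0(\cC_Q)\simeq\CN$ sends the classes of simple modules to $\mathbf B$ \cite{HL15}. Let $(a_{ij})$ be the Cartan matrix, and let $\bi=(i_1,\dots,i_d)$ be a reduced word for $w_0$. Put $w_k:=s_{i_1}\cdots s_{i_k}$ and $\beta_k:=w_{k-1}\alpha_{i_k}$. Let $k^+$ be the next position after $k$ carrying the letter $i_k$, or $\infty$ if there is none.

The flag minors of $\bi$ form a seed $t_\bi$ with index set $\{1,\dots,d\}$, in which $k$ is frozen when $k^+=\infty$. These seeds are all related by mutations. An element $b\in\mathbf B$ has an $\bi$-Lusztig datum $c\in\ZZ_{\ge0}^d$, and its degree in the chart $t_\bi$ is $(c_k-c_{k^+})_k$, with $c_\infty:=0$ \cite{GLS11,KK19,Qin20}. In the coordinates $c$, the column $\tB_{t_\bi}e_j$ becomes
\begin{equation}\label{eq:v}
v_j:=-e_j-e_{j^+}-\sum_{j<l<j^+}a_{i_li_j}\,e_l .
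\end{equation}

The weight of $b$ is $\sum_lc_l\beta_l$. By \cite{Kam10}, $\Pol(b)$ is the set of $\xi$ in the positive root cone such that, for all $\bi$ and $k$,
\begin{equation}\label{eq:BZ}
-(\xi,w_k\varpi_{i_k})\le M_k(c),\qquad\text{where}\quad M_k(c):=-\sum_{l\le k}c_l\,(\beta_l,w_k\varpi_{i_k}).
\end{equation}
The polytope determines $b$. The element of degree $N\deg b$ has Lusztig data $Nc$ and polytope $N\Pol(b)$.

Finally, put $\varepsilon_i(b):=c_1$ for a word with $\beta_1=\alpha_i$, and $\varepsilon_i^*(b):=c_d$ for a word with $\beta_d=\alpha_i$. Let $\mathbf B^\nu_{\lambda\mu}$ be the set of $b\in\mathbf B$ of weight $\lambda+\mu-\nu$ such that $\varepsilon_i(b)\le(\lambda,\alpha_i)$ and $\varepsilon^*_i(b)\le(\mu,\alpha_i)$ for all $i$. Its cardinality is $c^\nu_{\lambda\mu}$ \cite{BZ01}.

\section{The fan of isolated points}\label{sec:iso}

Fix a seed $t_0$, and a seed $t_0'$ attached to it by (C3). We call a finite set $S$ of mutable cluster variables \emph{large} if it contains the mutable variables of $t_0$ and $t'_0$. We write $I_S$ for the set of $S$-isolated points. Linear notions refer to the chart $t_0$ unless another chart is named.

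\subsection{Cluster variables near a point of $\Delta$}

\begin{lemma}\label{lem:local}
Let $g\in C_t^-$ and $K:=\{k\in\Jex\mid g_{k;t}=0\}$. Let $x$ be a cluster variable, of degree $u$. There is a $K$-seed $s$ with $u_{k;s}\ge0$ for all $k\in K$ such that, on a neighbourhood of $g$,
\[
h_x=\sum_{j\in J}u_{j;s}\,h_{x_{j;s}} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mut}, $g$ has the same coordinates in all $K$-seeds. Choose $s$ by (C4), and write $x=\mathbf x_s^{u_s}F_s(\hat y_s)$. We claim that no non-zero $n\in\Supp F_s$ is supported in $K$. Granting this, every non-zero $n\in\Supp F_s$ satisfies $\sum_kn_kg_{k;s}<0$. The maximum in \eqref{eq:h} is then $0$ near $g$, which proves the lemma.

To prove the claim, let $z:=\mathbf x_s^{u_s}$. This is a localized cluster monomial of the $K$-pattern. By (C2) for that pattern, its degree in every $K$-seed $s'$ is $u_{s'}$. For $\eta>0$ define $g'\in\MM$ by $g'_s:=g_s+\eta\sum_{k\in K}e_k$. By Lemma~\ref{lem:opp}(a) for the $K$-pattern, there is a $K$-seed $s'$, independent of $\eta$, such that $g'_{k;s'}\le0$ for all $k\in K$. For $j\in\Jex\setminus K$ we have $g_{j;s'}<0$, so $g'\in C^-_{s'}$ if $\eta$ is small.

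Now apply \eqref{eq:h} to $x$ in the seed $s'$, and then to $z$ in the seeds $s'$ and $s$ of the $K$-pattern. We obtain
\[
h_x(g')=\omega_{s'}(u_{s'},g'_{s'})=h_z(g')=\omega_s(u_s,g'_s).
\]
Comparing with \eqref{eq:h} for $x$ in the seed $s$, we see that $\sum_kn_kg'_{k;s}\le0$ for all $n\in\Supp F_s$. For $n$ supported in $K$ this sum is $\eta\sum_kn_k$, so $n=0$.
\end{proof}

\subsection{The cones of $I_S$}

\begin{proposition}\label{prop:fan}
Let $S$ be large. Then $I_S$ is a finite union of closed convex polyhedral cones $P$ with the following properties.
\begin{enumerate}
\item[(a)] Every change of charts is linear on $P$. For every seed $t$ and every $k\in\Jex$, the coordinate $g_{k;t}$ does not take both signs on $P$.
\item[(b)] If a point of the relative interior of $P$ lies in $\Delta$, then $P\subset\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write each $h_x$, $x\in S$, as a maximum of finitely many linear forms. Call such a form \emph{active} at $g$ if it attains the maximum there. A point $g$ is $S$-isolated if and only if there is no non-zero $v\in\im\tB_{t_0}$ on which all the active forms are $\le0$. The points with a given collection of active forms make up a relatively open convex polyhedral cone, and on its boundary the collection can only grow. So $I_S$ is the union of the closures $P$ of some of these cones. Each $h_x$, $x\in S$, is linear on each $P$.

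(a) Let $g^0,g^1\in P$ and let $g\in P$ be their midpoint in the chart $t_0$. Let $g'$ be their midpoint in another chart $t$. Then $\wt(g')=\wt(g)$. For $x\in S$, convexity in the chart $t$ gives
\[
h_x(g')\le\tfrac12\bigl(h_x(g^0)+h_x(g^1)\bigr)=h_x(g).
\]
Since $g$ is $S$-isolated, $g'=g$. Thus the midpoint is the same in all charts. If $g^0_{k;t}$ and $g^1_{k;t}$ had strictly opposite signs, then by \eqref{eq:mut} the midpoints in the charts $t$ and $\mu_kt$ would differ by a non-zero multiple of $\tB_te_k\neq0$. So $g_{k;t}$ does not take both signs on $P$. Hence each mutation is linear on $P$.

(b) Suppose that a relative interior point lies in $C_t^+$. Each $g_{k;t}$, $k\in \Jex$, is linear on $P$, does not take both signs on $P$, and is $\ge0$ at that point. It is therefore $\ge0$ on $P$, so $P\subset C_t^+$.
\end{proof}

The next proposition is the inductive step.

\begin{proposition}\label{prop:propagate}
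Assume that isolated points lie in $\Delta$ for all patterns satisfying \eqref{eq:H} with fewer than $|\Jex|$ mutable indices. Let $S$ be large. Then $(I_S\setminus O)\cap\Delta$ is open and closed in $I_S\setminus O$.
\end{proposition}

\begin{proof}
We show that a cone $P$ of Proposition~\ref{prop:fan} containing a point $g\in\Delta\setminus O$ is contained in $\Delta$. This suffices. Indeed, the union of the cones contained in $\Delta$ and the union of the remaining cones are then two closed sets that cover $I_S$ and meet only inside $O$.

By Lemma~\ref{lem:opp}(a), $g\in C_t^-$ for some $t$. The set $K:=\{k\in\Jex\mid g_{k;t}=0\}$ is a proper subset of $\Jex$, because $g\notin O$. For each $x\in S$ take a $K$-seed $s_x$ as in Lemma~\ref{lem:local}. Let $U$ be an open neighbourhood of $g$ on which all the resulting formulas hold, and put
\[
S':=\{x_{k;s_x}\mid x\in S,\ k\in K\}.
\]
Choose $p$ in the relative interior of $P$, and put $g^\eta:=g+\eta p$ for $\eta>0$. This point lies in the relative interior of $P$. By Proposition~\ref{prop:fan}(a), the sum can be computed in any chart. Fix $\eta$ with $g^\eta\in U$.

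We claim that $g^\eta$ is $S'$-isolated in the $K$-pattern. If not, there is $g'\ne g^\eta$ with $g'_t-g^\eta_t\in\tB_t\RR^K$ and $h_y(g')\le h_y(g^\eta)$ for all $y\in S'$. By convexity we may take $g'\in U$. By \eqref{eq:n}, the functions $h_{x_{j;t}}$ with $j\notin K$ take the same value at $g'$ and $g^\eta$, and these variables belong to every $K$-seed. The formulas of Lemma~\ref{lem:local} have non-negative coefficients at the indices in $K$. They therefore give $h_x(g')\le h_x(g^\eta)$ for all $x\in S$. As $\wt(g')=\wt(g^\eta)$, this contradicts $g^\eta\in I_S$.

By the assumption and Lemma~\ref{lem:opp}(a), both applied to the $K$-pattern, there is a $K$-seed $s$ with $g^\eta_{k;s}\le0$ for all $k\in K$. Since $g_s=g_t$, this says that $p_{k;s}\le0$ for $k\in K$. Moreover $g_{j;s}<0$ for $j\in\Jex\setminus K$. Hence $g^{\eta'}\in C_s^-\subset\Delta$ for small $\eta'>0$, and Proposition~\ref{prop:fan}(b) gives $P\subset\Delta$.
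\end{proof}

\subsection{A retraction onto $I_S$}

\begin{lemma}\label{lem:retract}
Let $S$ be large. There is a continuous map $\rho:\MM\to I_S$ with $\rho(g)\in D_S(g)$ for all $g$. In particular $\rho$ is the identity on $I_S$.
\end{lemma}

\begin{proof}
Put $\Phi:=\sum_{x\in S}\exp h_x$. By \eqref{eq:n}, the functions $h_{x_{k;t_0}}$, $k\in\Jex$, are affine coordinates on each fibre of $\wt$. So $\Phi$ is strictly convex on these fibres. It has a unique minimizer $\rho(g)$ on the non-empty compact convex set $D_S(g)$. If $g'\in D_S(\rho(g))$, then $g'\in D_S(g)$ and $\Phi(g')\le\Phi(\rho(g))$, so $g'=\rho(g)$. Thus $\rho(g)\in I_S$.

Let $g^i\to g$. The points $\rho(g^i)$ are bounded by Lemma~\ref{lem:opp}(b), and each of their limit points $q$ lies in $D_S(g)$. The polyhedra $D_S(g^i)$ are non-empty and are defined by one fixed system of linear inequalities, whose right-hand sides converge to those of $D_S(g)$. By Hoffman's error bound \cite{Hof52}, there are $p^i\in D_S(g^i)$ converging to $\rho(g)$. From $\Phi(\rho(g^i))\le\Phi(p^i)$ we get $\Phi(q)\le\Phi(\rho(g))$. Hence $q=\rho(g)$.
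\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Examples}

Take $\mathfrak g=\mathfrak{sl}_3$ and $\bi=(1,2,1)$. The two elements of $\mathbf B$ of weight $\alpha_1+\alpha_2$ are the frozen variables. Their Lusztig data are $(1,0,1)$ and $(0,1,0)$, which differ by $v_1=(-1,1,-1)$. The second lies below the first in the seed $t_\bi$, and above it in the other seed. So one seed does not isolate the first element, but two seeds do.

Next take $J=\Jex=\{1,2\}$ with $b_{12}=2=-b_{21}$, and $g=(-1,1)$. Then $g+\tB(\frac12,\frac12)=0$. Either mutation changes the signs of both $g$ and $\tB$, which amounts to exchanging the two indices. Hence $0\in\cP(g)$. The element $z=(1+x_1^2+x_2^2)/(x_1x_2)$ is pointed of degree $g$, and all the elements $z^2+\mathrm{const}$ are pointed of degree $2g$. Theorem~\ref{thm:trop} says that outside $\Delta$ no finite set of seeds rules out lower terms of this kind for all multiples of a degree.

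\subsection{Proof of Theorem~\ref{thm:trop}}

(a) Points of $\Delta$ are isolated by Lemma~\ref{lem:opp}. We prove the converse by induction on $|\Jex|$. If $\Jex=\emptyset$ then $\Delta=\MM$. Let $g$ be $S$-isolated, with $S$ large. Since $O\subset\Delta$, we may assume that $g\notin O$. Put
\[
V_S:=\{g'\in\MM\mid D_S(g')\cap O=\emptyset\}.
\]
This set contains $g$, and it grows when $S$ is enlarged. It is open, because $O$ is closed and $D_S(g')$ is locally bounded in $g'$.

We first construct a seed $t$ and a non-zero linear form $\ell$ in the chart $t$ with the following properties: $\ell$ vanishes on $O$, and the half-space $H:=\{\ell>0\}$ lies in a connected subset $W\subset V_S$ that contains $g$.

\emph{Case 1: $B_{t_0}$ is singular.} Take $t:=t_0$ and $0\ne\gamma\in\ker B_t$, and put $\ell(g'):=\sum_k\gamma_kg'_{k;t}$. This form vanishes on $O$. By skew-symmetry it also vanishes on $\im\tB_t$, so it is constant on each set $D_S(g')$. Hence $\{\ell\ne0\}\subset V_S$. A small ball around $g$ lies in $V_S$. After changing the sign of $\gamma$ if necessary, this ball meets $H$. Let $W$ be the union of the ball and $H$.

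\emph{Case 2: $B_{t_0}$ is invertible.} The fibre of $\wt$ through a point $g'$ then contains exactly one point $o(g')$ of $O$. The matrices $B_t$ are all invertible, since mutation preserves their rank, and $o$ is linear in every chart. As $o(g)\notin D_S(g)$, some $x\in S$ satisfies $h_x(g)<h_x(o(g))$. Let $t$ be a seed containing $x$, and put
\[
\ell(g'):=h_x(o(g'))-h_x(g').
\]
This is linear in the chart $t$, vanishes on $O$, and is positive at $g$. If $\ell(g')>0$ then $o(g')\notin D_S(g')$. So $H\subset V_S$, and we take $W:=H$.

In both cases $\ell$ is a non-zero combination of the coordinates $g'_{k;t}$, $k\in\Jex$. It is therefore positive at some point $g^\circ\in C_t^+\cup C_t^-\subset\Delta$. By Lemma~\ref{lem:opp}, we can enlarge $S$ so that $g^\circ$ is $S$-isolated. We still have $g\in I_S$ and $W\subset V_S$.

Let $\rho$ be the retraction of Lemma~\ref{lem:retract} for this $S$. By the definition of $V_S$, the connected set $\rho(W)$ lies in $I_S\setminus O$. It contains $\rho(g^\circ)=g^\circ\in\Delta$. By the induction hypothesis and Proposition~\ref{prop:propagate}, $\rho(W)\subset\Delta$. In particular $g=\rho(g)\in\Delta$.

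(b) Let $S$ be a large set containing the mutable variables of $t_1,\dots,t_r$. Let $g'$ minimize $\sum_{x\in S}h_x$ on $D_S(g)$. If $g''\in D_S(g')$, then $g''\in D_S(g)$, and minimality forces $h_x(g'')=h_x(g')$ for all $x\in S$. Thus $g''=g'$ by \eqref{eq:n}. So $g'$ is isolated, and $g'\in\Delta$ by (a). If $g$ is rational, the minimizers form a rational polytope, and we choose $g'$ rational. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $[L]$ is a cluster monomial, then $\cP(g)=\{g\}$ by Lemma~\ref{lem:opp}. Conversely, assume that $\cP(g)=\{g\}$. By Theorem~\ref{thm:trop}(a) and Section~\ref{sec:HL}, it suffices to show that $g$ is isolated. In other words, we must pass from all seeds to finitely many.

Every degree occurring in $b_g^2$ lies in $\cP(2g)=\{2g\}$. Hence $b_g^2=b_{2g}$, and $L$ is real.

We work in the chart $t_0$, with the norm $|v|:=\sum_j|v_j|$. Choose an integer $\kappa\ge1$ with $\dd(L,b_{\pm e_j})\le\kappa$ for all $j\in J$. Since $b_{u+v}$ occurs in $b_ub_v$, (M2) gives $\dd(L,b_v)\le\kappa|v|$ for all $v\in\ZZ^J$. By (M2) again, the sequence $m\mapsto\dd(L,b_{mg+v})$, $m\geq0$, decreases strictly until it reaches $0$, and then stays there. Consequently
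\[
b_g\,b_{mg+v}=b_{(m+1)g+v}\qquad\text{for all integers }m\ge\kappa|v|.
\]
Let $x$ be any cluster variable. Comparing degrees in a seed that contains $x$, where $h_x$ is linear, we get
\[
h_x((m+1)g+v)=h_x(mg+v)+h_x(g).
\]
So the convex function $m\mapsto h_x(mg+v)-mh_x(g)$ is constant on the integers $m\ge\kappa|v|$, and hence on all real $m\ge\kappa|v|$. By homogeneity and continuity the same is true for every $v\in\RR^J$. Taking $|v|=1/\kappa$ and $m=1/\eta$, we obtain
\begin{equation}\label{eq:cone}
h_x(g+\eta v)=h_x(g)+\eta\bigl(h_x(g+v)-h_x(g)\bigr)\qquad(|v|=1/\kappa,\ 0<\eta\le1).
\end{equation}
The constant $\kappa$ does not depend on $x$.

Suppose that $g$ is not isolated. For every finite $S$, the convex set $D_S(g)$ then contains a point $g+\eta v$ with $|v|=1/\kappa$ and $0<\eta\le1$. By \eqref{eq:cone} it contains $g+v$. Thus the closed sets $D_S(g)$ all meet the sphere of radius $1/\kappa$ around $g$, and they decrease as $S$ grows. By compactness they have a common point on this sphere. That point lies in $\cP(g)\setminus\{g\}$, a contradiction. \qed

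\subsection{Proof of Theorem~\ref{thm:MV}}

We prove the following statement, from which the theorem follows quickly.

\begin{proposition}\label{prop:below}
For every $b\in\mathbf B$ of weight $\beta$ there are $N\ge1$ and a cluster monomial $b'$ of weight $N\beta$ such that $\Pol(b')\subset N\Pol(b)$, and $\varepsilon_i(b')\le N\varepsilon_i(b)$ and $\varepsilon^*_i(b')\le N\varepsilon^*_i(b)$ for all $i$.
\end{proposition}

\begin{proof}
We begin by choosing, for each frozen index $f$, a seed $s_f$ with $b^{s_f}_{fk}\ge0$ for all $k\in\Jex$. The rule of matrix mutation shows that the numbers $-b^t_{fk}$ are the mutable coordinates of a tropical point $p$. There is a reduced word $\bi$ in which $f$ is the last position $d$. For this word \eqref{eq:v} gives $b^{t_\bi}_{fk}=(v_k)_d\le0$, so $p\in C^+_{t_\bi}$. By Lemma~\ref{lem:opp}(a), $p\in C^-_{s_f}$ for some seed $s_f$, as required.

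Let $g$ be the degree of $b$. Apply Theorem~\ref{thm:trop}(b) to the seeds $s_f$ and to all the seeds $t_\bi$. We obtain a rational point $g'\in\Delta$ lying below $g$ in each of them. Choose $N$ such that $Ng'$ is integral. Then $b':=b_{Ng'}$ is a localized cluster monomial.

Let $\ord_f$ be the least exponent of the frozen variable $x_f$ in a Laurent expansion. It does not depend on the seed, because in each exchange relation at least one of the two monomials is free of $x_f$. It is non-negative on $\CN$. In the seed $s_f$ the monomials $\hat y_k$ contain $x_f$ with non-negative exponents, so
\[
\ord_f(b')=Ng'_{f;s_f}\ge Ng_{f;s_f}=N\ord_f(b)\ge0 .
\]
Computing $\ord_f(b')$ in a seed where $b'$ is a monomial, we conclude that $b'$ is a cluster monomial. In particular $b'\in\mathbf B$.

Fix $\bi$, and let $c$ and $c'$ be the Lusztig data of $b$ and $b'$. Dominance in $t_\bi$ means that $c'=Nc+\sum_jn_jv_j$ with $n_j\ge0$. We have $w_j\alpha_{i_j}=-\beta_j$ and $w_l\alpha_{i_j}=w_{l-1}\alpha_{i_j}-a_{i_li_j}\beta_l$. Therefore
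\[
\sum_{l\le k}(v_j)_l\,\beta_l=
\begin{cases}
w_k\alpha_{i_j}&\text{if }j\le k<j^+,\\
0&\text{otherwise.}
\end{cases}
\]
Taking $k=d$ shows that $b'$ has weight $N\beta$. Pairing with $-w_k\varpi_{i_k}$ gives $M_k(v_j)=-\delta_{jk}$, so $M_k(c')\le NM_k(c)$ for all $k$. By \eqref{eq:BZ}, $\Pol(b')\subset N\Pol(b)$. Finally, the first and the last entry of every $v_j$ are $\le0$. Hence $c'_1\le Nc_1$ and $c'_d\le Nc_d$, which are the inequalities for $\varepsilon_i$ and $\varepsilon_i^*$.
\end{proof}

The first assertion of (a) is contained in Proposition~\ref{prop:below}. Under the hypothesis of the second, $\Pol(b')=N\Pol(b)$. So $N\deg b=\deg b'$ lies in $\Delta$. Then $\deg b\in\Delta$, and $b$ is a cluster monomial.

For (b), apply the proposition to any $b\in\mathbf B^\nu_{\lambda\mu}$. The cluster monomial $b'$ then lies in $\mathbf B^{N\nu}_{N\lambda,N\mu}$.

In the situation of (c), the element of degree $N\deg b$ also lies in $\mathbf B^{N\nu}_{N\lambda,N\mu}$, so it equals $b'$. Again $\deg b\in\Delta$, and $b$ is a cluster monomial. In type $A$, $c^\nu_{\lambda\mu}=1$ implies $c^{N\nu}_{N\lambda,N\mu}=1$ for all $N$, by the theorem of Knutson, Tao and Woodward \cite{KTW04}. \qed

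\end{document}
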